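# Universal Control of the Hyperfine and Rotational States of Ultracold $^{23}$Na$^{40}$K Molecules with One Microwave Antenna

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one microwave field of fixed polarization can realize every unitary operation on the 36 nuclear spin states of $^{23}$Na$^{40}$K. For a molecule held in a single dressed state, modulating the detuning is universal if and only if the magnetic field is nonzero and oblique to the polarization axis. The gate error vanishes as the inverse Rabi frequency, uniformly over trap light shifts. At any microwave amplitude, one oblique linear polarization gives exact control of all hyperfine states up to a chosen rotational level, for all but finitely many magnetic fields. The same field can also control an interacting array of molecules completely. The proofs extend to other singlet molecules with two quadrupolar nuclei.

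---

Ultracold polar molecules combine long-range interactions with a large number of long-lived internal states [1]. The nuclear spins of a bialkali molecule alone provide tens of levels, which could form a qudit [2] or the components of an SU($N$) quantum gas [3]. To exploit these levels, one must be able to apply arbitrary operations to all of them. In a dense gas this should preferably happen within the microwave-dressed state that shields the molecules from collisional loss [4].

Microwaves reach the nuclear spins indirectly, through the quadrupole interaction in rotationally excited states [5]. Will *et al.* used this route in $^{23}$Na$^{40}$K [6]. They found lifetimes above 3 s in $J=1$ and connected the absolute ground state to two of the other 35 hyperfine states of $J=0$. Later experiments brought state transfer to other species [7] and achieved second-scale coherence of two hyperfine levels [8] and of three rotational levels [9]. Gate protocols have been worked out for selected sets of molecular levels, typically three to five [2,10]. In atoms, universal control has been demonstrated for the 16 ground states of cesium [11]. It has also been proposed for six levels of $^{173}$Yb, using a laser whose angle to the magnetic field is reset for each transition [12].

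Existing controllability theorems for rotating molecules omit the nuclear spins and use several field directions [13]. A generic pair of Hamiltonians is known to be universal [14], but this does not decide the case of a given molecule, whose Hamiltonian is fixed by a few constants. To our knowledge, the conditions for complete control of a molecular hyperfine manifold have not been established.

In this Letter, we show that one fixed antenna suffices. We first derive a necessary and sufficient condition for universal control of both nuclear spins in a dressed state, valid at every magnetic field. We then bound the gate error in a trap, and extend the result to rotational levels and to interacting arrays. The work is theoretical, and it builds on three known ideas. Switching an auxiliary system can steer a nuclear spin through an anisotropic coupling [15]. Modulating an excited-state population modulates the quadrupole interaction [16]. Finally, this interaction persists in dressed molecular states [17].

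We use the molecular Hamiltonian of Ref. [6], with $\hbar=1$:

$$H=B_{\rm rot}\mathbf J^2+A+H_Q+L,\qquad A=-\omega_1I_{1z}-\omega_2I_{2z}+c_4\,\mathbf I_1\cdot\mathbf I_2 .\tag{1}$$

Here $\omega_k=g_k\mu_NB$ for a magnetic field $B$ along $z$, and the nuclear spins span $D=(2I_1+1)(2I_2+1)$ states. With $\mathbf r$ the unit vector along the molecular axis, the quadrupole interaction is

$$H_Q=\sum_k (eqQ)_k\,\frac{3(\mathbf I_k\cdot\mathbf r)^2-\mathbf I_k^2}{4I_k(2I_k-1)} .$$

The operator $L$ acts on the rotation alone. It contains the rotational Zeeman term $-g_{\rm rot}\mu_NBJ_z$, to which we add arbitrary trap light shifts. Only matrix elements that conserve $J$ are kept.

A microwave field couples the rotational ground state $|0\rangle$ to one state $|e\rangle$ of $J=1$. For linear polarization along $\mathbf n$, we have $\langle e|r_ir_j|e\rangle=(\delta_{ij}+2n_in_j)/5$. Thus $\langle0|H_Q|0\rangle=0$ and $\langle e|H_Q|e\rangle=\xi Q$ with $\xi=1$ and

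$$Q=\sum_k\kappa_k\left[(\mathbf I_k\cdot\mathbf n)^2-\tfrac13\mathbf I_k^2\right],\qquad \kappa_k=\frac{3(eqQ)_k}{10I_k(2I_k-1)} .\tag{2}$$

Circular polarization about $\mathbf n$ gives the same operator with $\xi=-1/2$. We denote the angle between this axis and the magnetic field by $\theta\in[0,\pi/2]$. The states $|m,\mu\rangle$ have projections $m$ and $\mu$ of $\mathbf I_1$ and $\mathbf I_2$ along $\mathbf n$.

Throughout, we assume that $I_1,I_2\ge1$ are not both 1, and that $g_1$, $g_2$, $g_1-g_2$, $c_4$, $\kappa_1$ and $\kappa_2$ are nonzero. We also require

$$\kappa_2(I_2^2-\mu^2)\ne\kappa_1(m'^2-m^2)\quad\text{for all }m,m'\text{ and }|\mu|<I_2,\tag{3}$$

which excludes finitely many ratios $\kappa_1/\kappa_2$. Table I shows that $^{23}$Na$^{40}$K meets these conditions. The left side of Eq. (3) is at least $7\kappa_2=2\pi\times67(2)$ kHz, while the right side is at most $2|\kappa_1|=2\pi\times37(7)$ kHz.

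| Constant | $^{23}$Na ($k=1$) | $^{40}$K ($k=2$) |
|---|---|---|
| $I_k$ | 3/2 | 4 |
| $g_k$ | 1.477 | −0.324 |
| $(eqQ)_k/2\pi$ (kHz) | −187(35) | 899(20) |
| $\kappa_k/2\pi$ (kHz) | −18.7(3.5) | 9.63(21) |

*TABLE I. Constants of $^{23}$Na$^{40}$K from Ref. [6], with $\kappa_k$ from Eq. (2). In addition, $c_4/2\pi=-409(10)$ Hz, $g_{\rm rot}=0.0253(2)$ and $B_{\rm rot}/2\pi\approx2.82$ GHz.*

All of our results rest on the following statement.

**(I)** *The operators $iA$ and $iQ$ generate the Lie algebra $\mathfrak{su}(D)$ if and only if $B\ne0$ and $0<\theta<\pi/2$.*

Necessity follows from symmetry. For $B=0$ or $\theta=0$, the projection $m+\mu$ is conserved. For $\theta=\pi/2$, a rotation by $\pi$ about the field commutes with $A$ and $Q$.

For sufficiency, we show that the complex Lie algebra $\mathfrak g$ generated by the traceless operators $A$ and $Q$ is $\mathfrak{sl}(D)$. We use two properties of any complex Lie algebra generated by Hermitian matrices. Such an algebra is closed under taking adjoints.

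The first property is *filtering*. If $X\in\mathfrak g$ is Hermitian, the projectors onto the eigenspaces of $[X,\cdot\,]$ are polynomials in $[X,\cdot\,]$. They therefore map $\mathfrak g$ into itself.

The second is *growth*. Suppose that $\mathfrak g$ contains $\mathfrak{sl}(\mathcal K)$, the traceless operators on a subspace $\mathcal K$ of dimension at least three, with projector $P$. For orthonormal $u,v,w\in\mathcal K$ and $X\in\mathfrak g$,

$$\big[[X,|u\rangle\langle v|],|v\rangle\langle w|\big]-(1-P)X|u\rangle\langle w|\in\mathfrak{sl}(\mathcal K).$$

Hence $(1-P)X|u\rangle\langle w|$ and its adjoint lie in $\mathfrak g$. Together with $\mathfrak{sl}(\mathcal K)$ they generate $\mathfrak{sl}(\mathcal K+\mathbb CXu)$. We may thus enlarge $\mathcal K$ until it is invariant under $\mathfrak g$.

The proof of (I) has three steps. In the first, we show that $A$ and $Q$ have no common invariant subspace other than zero and the whole space. With ladder operators referred to $\mathbf n$,

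$$A=-\cos\theta\,(\omega_1m+\omega_2\mu)+c_4m\mu-\frac{\sin\theta}{2}\sum_k\omega_k(I_{k+}+I_{k-})+\frac{c_4}{2}(I_{1+}I_{2-}+I_{1-}I_{2+}).\tag{4}$$

By Eq. (3), the projector $\Pi$ onto $|\mu|=I_2$ is a polynomial in $Q$. So is the projector onto the four corner states $|{\pm I_1},{\pm I_2}\rangle$. Projected onto the corners, $A$ is diagonal, with entries

$$\gamma\pm(\alpha+\beta),\qquad-\gamma\pm(\alpha-\beta),$$

where $\alpha=\omega_1I_1\cos\theta$, $\beta=\omega_2I_2\cos\theta$ and $\gamma=c_4I_1I_2$. If these entries formed two equal pairs, we would have $\alpha=\beta=0$ or $\gamma=0$. One entry is therefore nondegenerate, and the projector onto that corner is a polynomial in $A$ and $Q$.

Given an invariant subspace, this corner lies either in it or in its orthogonal complement, which is also invariant. Let $\mathcal K$ be the one that contains it. We take the corner to have $\mu=I_2$, the other case being the mirror image.

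On the row of states with $\mu=I_2$, the operator $\Pi A\Pi$ is tridiagonal in $m$, with nonzero off-diagonal elements. Applying it repeatedly to the corner shows that $\mathcal K$ contains the whole row. Now suppose that $\mathcal K$ contains row $\mu>-I_2$ and all rows above it. The part of $A$ that leads from row $\mu$ to row $\mu-1$ is

$$\tfrac12(c_4I_{1+}-\omega_2\sin\theta)\,I_{2-}.$$

This is a bijection between the two rows, because $I_{1+}$ is nilpotent. So $\mathcal K$ contains the next row, and by induction it is the whole space.

In the second step, we find an element of rank one. On the matrix elements of $A$, the eigenvalues of $[Q,\cdot\,]$ have modulus at most $|\kappa_1|(2I_1-1)+|\kappa_2|(2I_2-1)$. Only the last term of Eq. (4) attains this value, when both spins take their outermost step. Filtering out the extreme component in which $|m|$ increases gives

$$F=|a_1\rangle\langle b_1|+|a_2\rangle\langle b_2|\in\mathfrak g,\qquad |a_1\rangle=|I_1,\mu_0-1\rangle,\quad|b_1\rangle=|I_1-1,\mu_0\rangle .$$

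Here $\mu_0=I_2$ if $\kappa_1\kappa_2<0$, and $\mu_0=1-I_2$ otherwise. The states $a_2$ and $b_2$ follow from $a_1$ and $b_1$ by reversing both projections.

These four states are distinct, so $F^2=0$ and $[F,[F,Y]]=-2FYF$ for every $Y$. Therefore $\mathfrak g$ contains

$$F[A,F^\dagger]F=\sum_{i,j}M_{ij}|a_i\rangle\langle b_j|,\qquad M_{ij}=\langle b_i|A|b_j\rangle-\langle a_i|A|a_j\rangle .$$

The Hermitian matrix $M$ has two distinct eigenvalues, since $M_{11}-M_{22}=2(\omega_1-\omega_2)\cos\theta\ne0$. Subtracting multiples of $F$ thus yields two elements $|u_j\rangle\langle v_j|$. The $u_j$ are an orthonormal basis for the span of the $a_i$, and the $v_j$ for the span of the $b_i$. By Eq. (4),

$$\sum_j\big(\langle u_j|A|u_j\rangle+\langle v_j|A|v_j\rangle\big)=2c_4\,[I_1(\mu_0-1)+(I_1-1)\mu_0],$$

which is nonzero for both values of $\mu_0$. So there are orthonormal $u,v$ with

$$|u\rangle\langle v|\in\mathfrak g,\qquad A_{uu}+A_{vv}\ne0.\tag{5}$$

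The third step deduces $\mathfrak g=\mathfrak{sl}(D)$ from Eq. (5). This also follows from a classification theorem of Kostant [18], but a direct proof is short. We grade $\mathfrak g$ by the eigenvalues $0,\pm1,\pm2$ of the commutator with $|u\rangle\langle u|-|v\rangle\langle v|\in\mathfrak g$. The elements of grade 1 form a space $\mathfrak g_1$ and have the form

$$|x\rangle\langle v|+|u\rangle\langle y|,\qquad x,y\in\mathcal M=\{u,v\}^\perp .$$

The span of $u$, $v$ and all $x$ that occur is invariant under $\mathfrak g$. For grades $1$ and $\pm2$ this is immediate. For grade 0 it holds because commutators with such elements preserve $\mathfrak g_1$. For $Y$ of grade $-1$, we use $Yu=[Y,|u\rangle\langle v|]\,v$, where the commutator has grade 1. By the first step, every $x\in\mathcal M$ occurs. Taking adjoints and exchanging $u$ and $v$ shows that every $y\in\mathcal M$ occurs as well.

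Suppose that no element of $\mathfrak g_1$ has exactly one of $x$, $y$ equal to zero. Then either $|x\rangle$ or $\langle y|$ can serve as a linear coordinate on $\mathfrak g_1$. Let $A_0$ be the grade-0 part of $A$. Computing the trace of $[A_0,\cdot\,]$ on $\mathfrak g_1$ in both coordinates gives

$${\rm tr}_{\mathcal M}A_0-(D-2)A_{vv}=(D-2)A_{uu}-{\rm tr}_{\mathcal M}A_0 .$$

Since $A$ is traceless, ${\rm tr}_{\mathcal M}A_0=-(A_{uu}+A_{vv})$. We obtain $D(A_{uu}+A_{vv})=0$, which contradicts Eq. (5).

Hence $\mathfrak g$ contains a nonzero $|x\rangle\langle v|$ or $|u\rangle\langle y|$. With $|u\rangle\langle v|$ and the adjoints, it generates all traceless operators on a three-dimensional subspace. Growth and the first step complete the proof of (I).

We now turn this algebraic result into gates on a dressed molecule. Consider a linearly or circularly polarized field with constant Rabi frequency $\Omega$ and blue detuning $\Omega\,\delta(t)\ge0$. In the rotating-wave approximation for $J\le1$, the Hamiltonian is $\Omega R+W$, with

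$$R=\tfrac12\big(|e\rangle\langle0|+|0\rangle\langle e|\big)-\delta P_1,\qquad W=A+H_Q+L(t).$$

Here $P_J$ projects onto rotational level $J$. The time dependence of $L$ describes the light shift along a trajectory in the trap.

The upper dressed state is $|+\rangle=\sqrt{1-p}\,|0\rangle+\sqrt p\,|e\rangle$, with $p=(1-\delta/\sqrt{1+\delta^2})/2$. Its eigenvalue $\lambda=(\sqrt{1+\delta^2}-\delta)/2$ exceeds the other eigenvalues of $R$ by at least $1/2$. For circular polarization, this is the state used for shielding [4].

**(II)** *Let $B\neq0$ and $0<\theta<\pi/2$, and fix any interval of $\delta\ge0$ of nonzero length. For every $U\in{\rm SU}(D)$ there is a smooth waveform $\delta(t)$ in this interval, independent of $\Omega$ and $L$, that takes $|+\rangle|\chi\rangle$ to $|+\rangle U|\chi\rangle$ for all nuclear states $\chi$. Up to a common phase, the error in norm is at most $C/\Omega$. The constant $C$ depends on $L$ only through bounds on $\|L\|$ and $\|\dot L\|$.*

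To prove this, let $S$ be the map $|\chi\rangle\mapsto|+\rangle|\chi\rangle$. The projected Hamiltonian is

$$H_{\rm eff}=S^\dagger WS=A+\xi p(t)\,Q+\langle+|L|+\rangle .\tag{6}$$

The last term is a number, so the light shift contributes only a phase.

We use the theorem of Jurdjevic and Sussmann [19]. If the available Hamiltonians generate $\mathfrak{su}(D)$, every element of ${\rm SU}(D)$ is a finite product of their forward evolutions. Under the same condition, there is such a product at which the map from step durations to ${\rm SU}(D)$ has full rank [20].

By (I), both facts apply to any two values of $\delta$ in the interval. Appending steps to the full-rank product, we reach $U$ with full rank. Inserting smooth ramps of length $\tau$ between the steps changes the map and its derivative by $O(\tau)$. For small $\tau$, the implicit function theorem then gives adjusted durations for which Eq. (6) yields $U$ exactly, up to the phase.

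To bound the error, let $U_0(t)$ be the propagator of $\Omega\lambda+H_{\rm eff}$, and define

$$K=(\lambda-R)^{-1}(1-SS^\dagger)(WS-i\dot S).$$

The inverse is taken on the complement of $|+\rangle$ and has norm at most 2. Since $S^\dagger\dot S=0$, we have $(\lambda-R)K=WS-SH_{\rm eff}-i\dot S$. Direct substitution then gives

$$(i\partial_t-\Omega R-W)(S+K/\Omega)U_0=\Omega^{-1}(i\dot K+KH_{\rm eff}-WK)U_0 .$$

By Duhamel's formula, the error after the gate time $T$ is at most $C/\Omega$, where

$$C=\|K(0)\|+\|K(T)\|+\int_0^T\|i\dot K+KH_{\rm eff}-WK\|\,dt .\tag{7}$$

This is independent of $\Omega$, which proves (II). In particular, any superposition of the 36 hyperfine states can be prepared from the absolute ground state without switching off the trap or the dressing field.

If the Hamiltonian is known, strong driving is unnecessary, and the rotation can be controlled as well. We take the laboratory-frame Hamiltonian $H-d\,\mathcal E(t)\,\mathbf n\cdot\mathbf r$ with a static light shift, truncated at any $J_{\max}\ge1$. No rotating-wave approximation is made. We assume $g_{\rm rot}\ne0$ and $\|H-B_{\rm rot}\mathbf J^2\|<B_{\rm rot}/2$. The latter holds by three orders of magnitude for the levels and fields of Ref. [6].

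**(III)** *Let $0<\theta<\pi/2$. For all but finitely many $B$, every unitary on the $D(J_{\max}+1)^2$ states is realized exactly, up to a global phase, by some real waveform $\mathcal E(t)$. This holds under any nonzero bound on $|\mathcal E|$.*

By Ref. [19], it suffices to show that the complex Lie algebra $\mathfrak l$ generated by $H$ and $\mathbf n\cdot\mathbf r$ contains all traceless operators. The transitions $J\to J+1$ occupy disjoint frequency bands. Filtering with $H$ therefore gives each $V_J=P_{J+1}\,\mathbf n\cdot\mathbf r\,P_J$, and in particular $V=|e\rangle\langle0|$.

Consider the elements of $\mathfrak l$ that satisfy $X=P_1XP_0$. They are closed under commutation with $H$ and under the product

$$\big[[X,Y^\dagger],Z\big]=XY^\dagger Z+ZY^\dagger X.\tag{8}$$

Filtering with $[V,V^\dagger]$ splits them into two spaces. One consists of maps into $|e\rangle$, and we write it as $V\mathcal J$, with $\mathcal J$ a space of nuclear operators. The other, $\mathcal W$, consists of maps into the two $J=1$ states orthogonal to $|e\rangle$.

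Clearly $1\in\mathcal J$. The first part of $[H,V]$ is $V(Q+\text{const})$, so $Q\in\mathcal J$. Its second part contains the traceless operators $\sum_k\kappa_k\{I_{k\pm},\mathbf I_k\cdot\mathbf n\}$, which $L$ cannot cancel. Hence $\mathcal W\ne0$.

Let $\mathcal I$ be the span of the nuclear operators $Y^\dagger X$ with $X,Y\in\mathcal W$. Equation (8) with $Z=V$ shows that $\mathcal I\subset\mathcal J$. With $Y=V$ and $Z=VQ$, it shows that $XQ\in\mathcal W$. So $\mathcal I$ is closed under left and right multiplication by $Q$.

Next, the $\mathcal W$ part of $[H,X]$ is $\tilde X=H_\perp X-XA$, where $H_\perp$ is the projection of $H$ onto the two orthogonal states. Thus

$$[A,Y^\dagger X]=Y^\dagger\tilde X-\tilde Y^\dagger X\in\mathcal I .$$

By (I), $\mathcal I$ is invariant under commutators with all of $\mathfrak{sl}(D)$. The only such spaces are zero, the scalars, the traceless matrices and all matrices. Since $\mathcal I$ contains an element $X^\dagger X$ of positive trace and is closed under multiplication by $Q$, it contains all matrices.

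So $\mathfrak l$ contains $|e\rangle\langle0|\otimes X$ for every nuclear operator $X$. These operators and their adjoints generate $\mathfrak{sl}(2D)$ on the states built on $|0\rangle$ and $|e\rangle$. By growth, it remains to show that an invariant subspace containing level $J-1$ also contains level $J$.

Such a subspace contains the ranges of all $(H/B)^kV_{J-1}$. These ranges span level $J$ if and only if one of a finite set of determinants, each a polynomial in $1/B$, is nonzero. It is therefore enough to check the point $1/B=0$. There $H/B$ becomes

$$-\mu_N(g_{\rm rot}J_z+g_1I_{1z}+g_2I_{2z}).$$

If the ranges failed to span the level at this point, some eigenvector $\psi$ of this operator in level $J$ would satisfy $V_{J-1}^\dagger\psi=0$. Because $V_{J-1}$ does not act on the nuclei, each component of $\psi$ with fixed nuclear projections along $z$ would be annihilated separately. Since $g_{\rm rot}\ne0$, such a component has a single value of $m_J$.

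However, $\mathbf n\cdot\mathbf r=r_z\cos\theta+r_x\sin\theta$ connects every $|J,m_J\rangle$ to level $J-1$. It does so through $r_z$ if $|m_J|<J$ and through $r_x$ if $|m_J|=J$, and the two terms lead to different final states. Hence $\psi=0$, which proves (III). For $J_{\max}=1$, this covers all 144 states of the two levels studied in Ref. [6].

Finally, we consider $N$ pinned molecules with $J\le1$, in the rotating-wave approximation. They share one linearly polarized field with adjustable amplitude and phase. The undriven Hamiltonian is $\sum_sH_s+\epsilon H_{\rm dd}$, with the dipolar exchange

$$H_{\rm dd}=\sum_{s\ne t}\sum_{i,j}G^{st}_{ij}\,|i\rangle\langle0|_s\otimes|0\rangle\langle j|_t,\qquad G^{st}=\frac{1-3\hat{\mathbf R}_{st}\hat{\mathbf R}_{st}^{\sf T}}{R_{st}^3}.$$

Here $i$ and $j$ label the Cartesian $J=1$ states. The separations $\mathbf R_{st}$ are measured in units of an overall spacing $\ell$, and $\epsilon\propto d^2/\ell^3$. We assume that the differential light shifts $\Delta_s=\langle e|L_s|e\rangle-\langle0|L_s|0\rangle$ are distinct, as they can be in tweezers of unequal depth.

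**(IV)** *Let $0<\theta<\pi/2$, and let $B$ avoid the exceptional values in (III) for every site. For any geometry and all but finitely many spacings $\ell$, the common field realizes every unitary on the $(4D)^N$ states of the array, up to a global phase.*

The control now supplies $V=\sum_s|e\rangle\langle0|_s$ and $V^\dagger$ directly. We first set $\epsilon=0$ and subtract the traces of the $H_s$. By the proof of (III), the generated algebra projects onto $\mathfrak{sl}(4D)$ at every site. The sites are distinguished by their frequencies, as in the control of spin networks [21].

If two of these projections had the same kernel, an automorphism of $\mathfrak{sl}(4D)$ would take the generators at one site to those at the other. Automorphisms preserve the form ${\rm tr}(XY)$. But the single-site trace ${\rm tr}(V^\dagger[H_s,V])$ equals $D\Delta_s$ plus a common constant. The kernels are therefore distinct maximal ideals, and the kernel for site $t$ projects onto the full algebra at every site $s\ne t$. Nested commutators of the kernels with $t\neq s$ then give every traceless operator on site $s$ alone.

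For $\epsilon\ne0$, we note that $[V,[V,H_s]]=0$. The algebra therefore contains

$$\Gamma=[V,[V,H_{\rm dd}]]=-2\sum_{s\ne t}\sum_i(G^{st}\mathbf n)_i\,|i\rangle\langle0|_s\otimes|e\rangle\langle0|_t .$$

Because $G^{st}$ is invertible, $\Gamma$ has a nonzero component on every pair. We may add $\Gamma$ to the generators without changing the algebra for $\epsilon\ne0$.

At $\epsilon=0$, the enlarged set generates $\Gamma$ and all traceless one-site operators. Under commutation with the latter, the spaces $\mathfrak{sl}(4D)_s\otimes\mathfrak{sl}(4D)_t$ are irreducible and mutually inequivalent, so $\Gamma$ generates all of them. One- and two-site operators in turn generate every traceless operator [22]. Some determinant of nested commutators is thus nonzero at $\epsilon=0$. As a polynomial in $\epsilon$, it has finitely many zeros, which proves (IV).

These results establish that the required waveforms exist. They do not provide optimized waveforms or bound the duration of a general gate, and they do not locate the exceptional values in (III) and (IV). The couplings indicate the time scales. At $\theta=45^\circ$, the matrix element of $Q$ between the $^{40}$K Zeeman states $-4$ and $-3$ has magnitude $7\kappa_2/\sqrt2\approx2\pi\times48$ kHz. In Eq. (6), the two nuclei become entangled only through the much smaller $c_4$.

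The bound in (II) grows with the gate time and does not include collisions. Since generating the full algebra is an open condition, controllability survives sufficiently small polarization impurities and the weak hyperfine terms omitted from Eq. (1). We have not quantified how small these must be.

In conclusion, we have shown that the quadrupole coupling which linked three ground-state hyperfine levels of $^{23}$Na$^{40}$K in Ref. [6] suffices for every operation on all 36, on the excited rotational levels, and on interacting arrays. The essential requirement is a microwave polarization axis that is oblique to the magnetic field. Because the nuclear gates act within the dressed state used for shielding, they may allow the components of a degenerate SU($N$) molecular gas to be prepared, rotated and read out with the shielding field left on.

---

[1] S. L. Cornish, M. R. Tarbutt, and K. R. A. Hazzard, Nat. Phys. **20**, 730 (2024); P. D. Gregory and S. L. Cornish, arXiv:2611.05040.

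[2] R. Sawant *et al.*, New J. Phys. **22**, 013027 (2020).

[3] B. Mukherjee, J. M. Hutson, and K. R. A. Hazzard, New J. Phys. **27**, 013013 (2025); J.-L. Li *et al.*, arXiv:2607.27107.

[4] T. Karman and J. M. Hutson, Phys. Rev. Lett. **121**, 163401 (2018); A. Schindewolf *et al.*, Nature **607**, 677 (2022).

[5] J. Aldegunde, H. Ran, and J. M. Hutson, Phys. Rev. A **80**, 043410 (2009); S. Ospelkaus *et al.*, Phys. Rev. Lett. **104**, 030402 (2010).

[6] S. A. Will, J. W. Park, Z. Z. Yan, H. Loh, and M. W. Zwierlein, Phys. Rev. Lett. **116**, 225306 (2016).

[7] P. D. Gregory *et al.*, Phys. Rev. A **94**, 041403 (2016); M. Guo *et al.*, Phys. Rev. A **97**, 020501 (2018); J. A. Blackmore *et al.*, arXiv:2009.01944.

[8] J. W. Park *et al.*, Science **357**, 372 (2017); P. D. Gregory *et al.*, Nat. Phys. **17**, 1149 (2021).

[9] T. R. Hepworth *et al.*, arXiv:2412.15088.

[10] S. Kh. Muminov *et al.*, arXiv:2508.10850; Q.-Q. Hong *et al.*, arXiv:2605.03468.

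[11] S. T. Merkel, P. S. Jessen, and I. H. Deutsch, Phys. Rev. A **78**, 023404 (2008); B. E. Anderson *et al.*, Phys. Rev. Lett. **114**, 240401 (2015).

[12] J. K. Krondorfer, M. Diez, A. Kruckenhauser, and A. W. Hauser, arXiv:2605.09715.

[13] U. Boscain, M. Caponigro, and M. Sigalotti, J. Differ. Equ. **256**, 3524 (2014); E. Pozzoli *et al.*, arXiv:2110.03263.

[14] C. Altafini, J. Math. Phys. **43**, 2051 (2002).

[15] J. S. Hodges, J. C. Yang, C. Ramanathan, and D. G. Cory, Phys. Rev. A **78**, 010303 (2008); R. Wörnle *et al.*, arXiv:2601.21499.

[16] J. K. Krondorfer and A. W. Hauser, Phys. Rev. A **108**, 053110 (2023).

[17] A. V. Gorshkov *et al.*, Phys. Rev. A **84**, 033619 (2011); T. V. Tscherbul, J. Ye, and A. M. Rey, arXiv:2205.00190.

[18] N. M. Katz, *Exponential Sums and Differential Equations* (Princeton University Press, 1990), Chap. 1.

[19] V. Jurdjevic and H. J. Sussmann, J. Differ. Equ. **12**, 313 (1972).

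[20] A. J. Krener, SIAM J. Control **12**, 43 (1974).

[21] F. Albertini and D. D'Alessandro, Linear Algebra Appl. **350**, 213 (2002).

[22] J.-L. Brylinski and R. Brylinski, arXiv:quant-ph/0108062.
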